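\documentclass[leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{Th}{Theorem}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}

\theoremstyle{remark}
\newtheorem{Remark}{Remark}
\newtheorem{Prob}{Problem}

\newcommand{\cb}{\mathcal{B}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\ck}{\mathcal{K}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\cn}{\mathcal{N}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cu}{\mathcal{U}}
\newcommand{\cv}{\mathcal{V}}
\newcommand{\cw}{\mathcal{W}}
\newcommand{\cx}{\mathcal{X}}
\newcommand{\cy}{\mathcal{Y}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ov}{\overline}
\newcommand{\va}{\varphi}
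\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\bez}{\nopagebreak\hspace*{\fill}\nolinebreak$\Box$}

\begin{document}

\title{Markov quasi-similarity of generic automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{37A05, 37A30, 37A35, 54E52}

\begin{abstract}
We prove that a generic automorphism belongs to a Cantor set of rank
one automorphisms, any two of which are Markov quasi-similar and have
no common non-trivial factor. This solves two problems of Fr\k{a}czek
and Lema\'nczyk. We also show that the spectral equivalence class of a
generic automorphism contains continuum many Markov quasi-similarity
classes.
\end{abstract}

\maketitle

\section*{Introduction}
Let $T_i$ be an automorphism of a standard probability space
$(X_i,\cb_i,\mu_i)$, $i=1,2$. The joinings of $T_1$ and $T_2$ are in
one-to-one correspondence with the {\em Markov operators}
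$\Phi:L^2(X_1,\mu_1)\to L^2(X_2,\mu_2)$ (positive contractions with
$\Phi{\mathbf 1}={\mathbf 1}$ and $\Phi^\ast{\mathbf 1}={\mathbf 1}$)
which intertwine the two Koopman operators, see \cite{Gl}. We denote
the set of these operators by $J(T_1,T_2)$, and we call $\Phi$
{\em indecomposable} if its joining is ergodic. The automorphisms are
{\em Markov quasi-similar} if both $J(T_1,T_2)$ and $J(T_2,T_1)$
contain an operator with dense range. They are {\em Markov
quasi-affine} if $J(T_1,T_2)$ contains an injective operator with dense
range. Passing to the adjoint, one sees that the second property
implies the first.

Markov quasi-similarity was introduced by Vershik \cite{Ve}. It is
placed between the classical equivalence relations of ergodic theory:
\begin{equation}\label{chain}
\begin{aligned}
\text{isomorphism}&\Longrightarrow\text{weak isomorphism}\\
&\Longrightarrow\text{Markov quasi-similarity}
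\Longrightarrow\text{spectral equivalence}
\end{aligned}
\end{equation}
(for the last implication see \cite[Proposition~1]{Fr-Le}). One would
like to know how much of a dynamical system it remembers. Fr\k{a}czek
and Lema\'nczyk \cite{Fr-Le} found two Markov quasi-similar
automorphisms which are not weakly isomorphic. Later, Ryzhikov and
Thouvenot \cite{Ry-Th} proved that all Bernoulli shifts are Markov
quasi-affine. In both cases one of the two systems is a factor of the
other, and the spectral multiplicity is infinite. The results on systems
of low complexity point in the opposite direction. An ergodic
automorphism with discrete spectrum, a Gaussian--Kronecker
automorphism and an automorphism with minimal self-joinings are all
determined, up to isomorphism, by their Markov quasi-similarity classes
\cite{Fr-Le}. Problems~2 and~4 of \cite{Fr-Le} ask whether the two
features of the examples can be removed:
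\begin{equation}\label{qA}\begin{array}{l}
\mbox{\em Can two Markov quasi-similar automorphisms}\\
\mbox{\em have no common non-trivial factor?}
\end{array}\end{equation}
\begin{equation}\label{qB}\begin{array}{l}
\mbox{\em Can two non-isomorphic automorphisms with simple spectrum,}\\
\mbox{\em or even of rank one, be Markov quasi-similar?}
\end{array}\end{equation}

The aim of this paper is to show that both answers are positive, and
that these phenomena are typical in the sense of Baire category. We
prove the following (see Theorem~\ref{main}):
\begin{equation}\label{result}\begin{array}{l}
\mbox{\em A generic automorphism belongs to a Cantor set of weakly mixing}\\
\mbox{\em rank one automorphisms, any two of which are Markov quasi-affine}\\
\mbox{\em and have no common non-trivial factor.}
\end{array}\end{equation}
The quasi-affinities are indecomposable, and the Cantor set can be found
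inside any residual set given in advance. The last implication
in~(\ref{chain}) is generically just as far from being reversible: a
generic automorphism is spectrally equivalent to continuum many pairwise
disjoint automorphisms (Theorem~\ref{spec}). Thus, for a generic
automorphism, Vershik's relation is separated from each of its two
neighbours in~(\ref{chain}) by a continuum of classes. In
Section~\ref{final} we also answer the second question in Problem~3 of
\cite{Fr-Le}, by showing that weakly isomorphic automorphisms are always
Markov quasi-affine.

The automorphisms in~(\ref{result}) are the quotients of one
automorphism $R$ by the reflections of a large dihedral group commuting
with $R$. Non-disjoint systems without common factors go back to
Rudolph \cite{Ru}. The idea of obtaining them from non-conjugate compact
subgroups of the centralizer of a simple map is due to Glasner and Weiss
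\cite{Gl-We}, and the work closest to ours is that of Danilenko and del
Junco \cite{Da-Ju}, who used for this purpose the reflections of the
infinite dihedral group. It is elementary that two quotients of this
kind are Markov quasi-affine when the square of the product of the two
reflections is ergodic. The difficulty is to make a {\em generic}
automorphism appear as one of the quotients and to exclude common
factors at the same time. The theory of simple maps cannot be applied to
$R$, because a generic automorphism is not a factor of a simple map
\cite{Ch-Kr}. We replace simplicity by a weak closure property of
self-joinings, in the spirit of King \cite{Ki3}, together with a parity
obstruction (Section~\ref{criterion}). To reach generic automorphisms we
adapt the local density method of King \cite{Ki2}, developed further in
\cite{Ag1} and \cite{Me} (Section~\ref{perturb}). The use of category
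arguments for actions of an auxiliary non-abelian group comes from
Ageev's work \cite{Ag2}.

\section{Factors determined by reflections}\label{criterion}
In this section we define the families of automorphisms which appear
in~(\ref{result}), and we give conditions under which they have the
required properties.

Let $(X,\mu)$ be the unit interval with Lebesgue measure, and let $\Aut$
be the Polish group of its automorphisms with the weak topology. A
property is {\em generic} if it holds on a residual subset of $\Aut$. An
automorphism $g$ is identified with the unitary operator
$f\mapsto f\circ g^{-1}$. Then $\Aut$ is a closed subgroup of the
unitary group of $L^2=L^2(X,\mu)$. It is also a topological subspace of
the compact convex set $\cm$ of Markov operators on $L^2$, endowed with
the weak operator topology. We fix a compatible metric $d_w$ on $\cm$.
By $\Theta\in\cm$ we denote the projection onto the constants, and by
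$L^2_0$ its kernel. The set
$\{(T,T',\Phi)\in\Aut^2\times\cm:\Phi T=T'\Phi\}$ is closed. By the
compactness of $\cm$,
\begin{equation}\label{usc}
\{(T,T'):J(T,T')\subset\cn\}\text{ is open for every open }\cn\subset\cm.
\end{equation}

Fix a sequence $(f_k)_{k\geq1}$ dense in the unit sphere of $L^2_0$. The
formula
\[d(g,h)=\sum_{k\geq1}2^{-k}\left(\|gf_k-hf_k\|+\|g^{-1}f_k-h^{-1}f_k\|\right)\]
defines a complete compatible metric on $\Aut$. Put $|g|=d(g,\Id)$, and
note that $d(gh,g)=|h|$ whenever $g$ and $h$ commute.

We need a continuous way of taking quotients. Let $b\in\Aut$,
$b^2=\Id$. Set $u_b(x)=\min(x,bx)$, let $F_b$ be the distribution
function of $u_b$, and put $\kappa_b=F_b\circ u_b$. The distribution of
$u_b$ has density at most $2$. Hence $\kappa_b:X\to X$ preserves $\mu$
and generates the same $\sigma$-algebra as $u_b$, that is, the
$\sigma$-algebra of $b$-invariant sets. So $I_bf=f\circ\kappa_b$ is a
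Markov isometry with $I_bI_b^\ast=\frac12(\Id+b)$. If $R\in\Aut$
commutes with $b$, then
\[R/b:=I_b^\ast RI_b\in\Aut\]
is the factor of $R$ given by the $b$-invariant sets. If $b_n\to b$,
then $u_{b_n}\to u_b$ in measure and $F_{b_n}\to F_b$ uniformly, whence
$I_{b_n}\to I_b$ strongly. Therefore $R/b$ depends continuously on
$(R,b)$.

Let $E=\bigoplus_{i\geq1}\Z$, with the standard basis $(e_i)$; the
coordinates of $v\in E$ are denoted by $v_i$. Consider the group
\[G=\Z\times(E\rtimes\Z_2),\]
where $\Z_2$ acts on $E$ by $v\mapsto-v$. An action of $G$ is a triple
$\rho=(R,S,b)$ in which $S=(S_v)_{v\in E}$ is an action of $E$ and $R,b$
are automorphisms such that
\[b^2=\Id,\qquad bS_vb=S_{-v},\qquad Rb=bR,\qquad RS_v=S_vR.\]
Denote by $\cx$ the set of actions of $G$ on $(X,\mu)$ for which
$\sum_i|S_{e_i}|<\infty$. It is a complete metric space for the distance
\[d(R,R')+d(b,b')+\sum_{i\geq1}d(S_{e_i},S'_{e_i}).\]
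Given $\rho\in\cx$ and $\alpha\in\{0,1\}^{\N}$, write
$\alpha|n=\sum_{i\leq n}\alpha_ie_i$ and put
\[S_\alpha=\lim_{n\to\infty}S_{\alpha|n},\qquad b_\alpha=S_\alpha b,
\qquad T_\alpha=T_\alpha(\rho)=R/b_\alpha.\]
The limit exists, $b_\alpha^2=\Id$, and $b_\alpha$ commutes with $R$. We
have $d(S_\alpha,S_{\alpha|n})\leq\sum_{i>n}|S_{e_i}|$, and for large
$n$ the right hand side is small on a whole neighbourhood of a given
action. It follows that
\begin{equation}\label{cont}
(\rho,\alpha)\mapsto T_\alpha(\rho)\text{ is continuous on }
\cx\times\{0,1\}^{\N}.
\end{equation}

For a triple $t=(i,k,r)$ of positive integers set
\[N_t(\rho)=\sup\{\re\langle S_{rv}f_k,f_k\rangle:\ v\in E,\ v_i\text{ odd}\}.\]
This is a lower semicontinuous function on $\cx$. We are interested in
the following three properties of $\rho$.
\begin{itemize}
\item[(W)] $R$ is weakly mixing.
\item[(J)] $J(R,R)$ is the closed convex hull of $\rho(G)$ in $\cm$.
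\item[(P)] For all $i,k\geq1$ there is an even $r$ such that
$N_{(i,k,r)}(\rho)\leq1/2$.
\end{itemize}

\begin{Prop}\label{crit}
Assume that $\rho\in\cx$ satisfies {\rm(W)}, {\rm(J)} and {\rm(P)}, and
let $\alpha\neq\beta$. Then:
\begin{itemize}
\item[(i)] $R$ is a two-point extension of $T_\alpha$;
\item[(ii)] $J(T_\alpha,T_\beta)$ contains an indecomposable injective
operator with dense range;
\item[(iii)] $\|\Phi f\|<\|f\|$ for all $\Phi\in J(T_\alpha,T_\beta)$
and $0\neq f\in L^2_0$; in particular, $T_\alpha$ and $T_\beta$ have no
common non-trivial factor.
\end{itemize}
\end{Prop}
\begin{proof}
Let $A$ be the closure of $\{S_v:v\in E\}$ in $\Aut$. It is an abelian
group commuting with $R$, and $b_\beta V=V^{-1}b_\beta$ for $V\in A$.
Choose $i$ with $\alpha_i\neq\beta_i$, and let $\cw$ be the closure of
$\{S_v:v_i\text{ odd}\}$ in $\Aut$. The automorphism
$W=b_\beta b_\alpha=S_\beta S_\alpha^{-1}$ satisfies
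\begin{equation}\label{coset}
V^2W\in\cw\quad\text{for every }V\in A.
\end{equation}
Given a unit vector $f\in L^2_0$, choose $k$ with $\|f-f_k\|\leq1/4$,
and let $r=r(f)$ be the even number provided by~(P). For every
$W'\in\cw$ we have $\|(W')^rf_k-f_k\|\geq1$, and so
$\|(W')^rf-f\|\geq1/2$. Consequently,
\begin{equation}\label{move}
\|W'f-f\|\geq\frac1{2r(f)}\quad\text{and}\quad(W')^2f\neq f
\qquad\text{for every }W'\in\cw.
\end{equation}
In particular, $W^2$ is ergodic.

(i) The set of fixed points of $b_\alpha$ is $R$-invariant, so it has
measure $0$ or $1$. In the latter case $W^2=b_\beta^2=\Id$, which is
impossible.

(ii) Write $I_\alpha$ for $I_{b_\alpha}$. The operator
$I_\beta^\ast I_\alpha\in J(T_\alpha,T_\beta)$ corresponds to the image
of $\mu$ under $(\kappa_{b_\alpha},\kappa_{b_\beta})$. This joining is a
factor of $R$, hence it is ergodic. Suppose that
$I_\beta^\ast I_\alpha f'=0$ and put $f=I_\alpha f'$. Then
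$b_\alpha f=f$ and $b_\beta f=-f$, so $Wf=-f$. Since $W^2$ is ergodic,
$f=0$. Exchanging $\alpha$ and $\beta$, we see that the adjoint operator
is injective as well.

(iii) Let $f'\in L^2_0$ be a unit vector, and put $f=I_\alpha f'$ and
$P=\frac12(\Id+b_\beta)$. If $\Phi\in J(T_\alpha,T_\beta)$, then
$\Psi=I_\beta\Phi I_\alpha^\ast\in J(R,R)$ and
$\|\Phi f'\|=\|P\Psi f\|$. The function $\Psi\mapsto\|P\Psi f\|$ is
convex and lower semicontinuous on $\cm$. Hence, by~(J),
\[\|\Phi f'\|\leq\sup_{\gamma\in G}\|P\rho(\gamma)f\|.\]
Since $bf=S_\alpha^{-1}f$, each $\rho(\gamma)f$ is of the form $R^jVf$
with $j\in\Z$ and $V\in A$. As $b_\beta f=Wf$, we obtain
\[\|PR^jVf\|=\tfrac12\|Vf+V^{-1}b_\beta f\|=\tfrac12\|f+V^{-2}Wf\|.\]
Now~(\ref{coset}), (\ref{move}) and the parallelogram law give
$\|\Phi f'\|^2\leq1-(4r(f))^{-2}<1$.

Finally, a common factor yields equivariant Markov isometries $K_\alpha$
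and $K_\beta$ from its $L^2$-space into those of $T_\alpha$ and
$T_\beta$. The operator $K_\beta K_\alpha^\ast\in J(T_\alpha,T_\beta)$
is isometric on the range of $K_\alpha$, so this range consists of
constants.
\end{proof}

\section{Perturbations of actions}\label{perturb}
Property~(P) restricts infinitely many elements of the group at once,
and the inequalities in it need not survive a small perturbation in
$\cx$. A similar difficulty arises with mixing, where it is overcome by
the uniform metric of \cite{Ti}. Here we will approximate by actions in
which $E$ acts through a finite quotient.

Throughout, $\La$ stands for one of the subgroups
\[\La_{n,q}=\{v\in E:\ q\text{ divides }v_1,\ldots,v_n\},\qquad n,q\geq1,\]
and
\[\cx_\La=\{\rho\in\cx:\ S_v=\Id\text{ for all }v\in\La\}.\]
Put $B=E/\La$ and $D=B\rtimes\Z_2$. These groups are finite, and
$\cx_\La$ is the space of all actions of $\Z\times D$ with the topology
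of pointwise convergence. Each $N_t$ is continuous on $\cx_\La$, being
there a maximum of finitely many continuous functions.

We begin with two standard facts (for the second one see also
\cite{Fo-We}).

\begin{Lemma}\label{approx}
Let $(Y,\nu)$ be a standard probability space, let $\pi:Y\to X$ be
measure-preserving, and put $I_\pi f=f\circ\pi$. There are isomorphisms
$h_j:Y\to X$ such that $f\circ h_j\to f\circ\pi$ in $L^2(Y,\nu)$ for
each $f\in L^2$. Consequently, $h_jgh_j^{-1}\to I_\pi^\ast gI_\pi$ in
$\cm$ for every automorphism $g$ of $Y$.
\end{Lemma}
\begin{proof}
The space $Y$ has no atoms, so we can choose $h_j$ which maps
$\pi^{-1}(\Delta)$ onto $\Delta$ for each dyadic interval $\Delta$ of
length $2^{-j}$. The last assertion follows from the equality
$\langle h_jgh_j^{-1}f,f'\rangle=\langle g(f\circ h_j),f'\circ h_j\rangle$.
\end{proof}

\begin{Lemma}\label{conj}
The isomorphic copies of any free action $\tau$ of $\Z\times D$ are
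dense in $\cx_\La$.
\end{Lemma}
\begin{proof}
By Lemma~\ref{approx}, every $\rho\in\cx_\La$ is a limit of copies of
the free action $\rho\times\tau$. So it is enough to approximate a free
$\rho$. The Rokhlin lemma, applied on the space of $D$-orbits, gives a
set $F$ such that the sets $R^j\rho(\delta)F$, $0\leq j<N$,
$\delta\in D$, are disjoint and have total measure $1-1/N$. Take such a
tower for $\tau$ as well. Match the two towers level by level, and match
their complements $D$-equivariantly. We obtain a copy of $\tau$ which
agrees with $\rho$ on $D$, and in which the generator of $\Z$ differs
from $R$ on a set of measure at most $2/N$.
\end{proof}

The next lemma is our link with generic automorphisms. The map
$\rho\mapsto R$ cannot play this role: the centralizer of a generic
automorphism is abelian, while $D$ is in general non-abelian. The
obstacle disappears after passing to the quotient by a reflection.

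\begin{Lemma}\label{category}
For each $v\in E$, the map $\rho\mapsto R/(S_vb)$ sends non-empty open
subsets of $\cx_\La$ to somewhere dense subsets of $\Aut$. In
particular, the preimage of a dense open set is dense and open in
$\cx_\La$.
\end{Lemma}
\begin{proof}
Since $(R,S,b)\mapsto(R,S,S_vb)$ is a homeomorphism of $\cx_\La$, we may
assume that $v=0$. Let $\cu\subset\cx_\La$ be non-empty and open.

Embed $B$ in a torus and take an ergodic rotation of this torus.
Transporting them to $X$, we obtain $Q\in\Aut$ and an action
$(\tau_u)_{u\in B}$ which together form a free action of $\Z\times B$,
and such that each $\tau_u$ is a limit of powers of $Q$. The formulas
\[R^0(x,s)=(Qx,s),\qquad S^0_u(x,s)=(\tau_{su}x,s),\qquad b^0(x,s)=(x,-s)\]
define a free action $\rho^0$ of $\Z\times D$ on $X\times\{\pm1\}$. By
Lemma~\ref{conj}, some isomorphism of $X\times\{\pm1\}$ with $X$ carries
$\rho^0$ into $\cu$. We use it to regard the elements of $\cx_\La$ as
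actions on $X\times\{\pm1\}$, so that $\rho^0\in\cu$. Then
$T\mapsto(T\times\Id)/b^0$ is the conjugation by a fixed element of
$\Aut$. It is therefore enough to prove that the set
\[\cu'=\{T\in\Aut:\ (T\times\Id,S,b^0)\in\cu\text{ for some }S\}\]
is somewhere dense.

Choose open neighbourhoods $\cn$ of $R^0$ and $\cn_u$ of $S^0_u$,
$u\in B$, in the space of Markov operators, such that $\cu$ contains
every action $(R,S,b^0)\in\cx_\La$ with $R\in\cn$ and $S_u\in\cn_u$ for
all $u$. Given $T\in\Aut$ and a function $\ell:B\to\Z$, denote by
$M_u(T,\ell)$ the Markov operator which is the average, over $w\in B$,
of the automorphisms
\[(x,s)\mapsto\left(T^{\ell(w+su)-\ell(w)}x,s\right).\]
If $Q^{\ell(w)}$ is close to $\tau_w$ for every $w$, then each of the
automorphisms in the average $M_u(Q,\ell)$ is close to $S^0_u$. So we
can fix $\ell$ for which the open set
\[\cv=\{T\in\Aut:\ T\times\Id\in\cn\text{ and }M_u(T,\ell)\in\cn_u
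\text{ for all }u\in B\}\]
contains $Q$. We claim that $\cv\subset\ov{\cu'}$.

Let $T\in\cv$. Define an action $\rho'$ of $\Z\times D$ on
$X\times B\times\{\pm1\}$ by
\[R'(x,w,s)=(Tx,w,s),\quad S'_u(x,w,s)=(x,w+su,s),\quad
b'(x,w,s)=(x,w,-s).\]
The map $\pi:X\times B\to X$, $\pi(x,w)=T^{\ell(w)}x$, preserves the
measure and intertwines $T\times\Id_B$ with $T$. Moreover, the
substitution $x\mapsto T^{-\ell(w)}x$ for each fixed $w$ shows that
\[I_{\pi\times\Id}^\ast\,S'_u\,I_{\pi\times\Id}=M_u(T,\ell).\]
Let $h_j:X\times B\to X$ be given by Lemma~\ref{approx}. Conjugating
$\rho'$ by $h_j\times\Id$, we obtain actions
$(T_j\times\Id,S^{(j)},b^0)\in\cx_\La$ with $T_j\to T$ and
$S^{(j)}_u\to M_u(T,\ell)$. For large $j$ they belong to $\cu$. Hence
$T\in\ov{\cu'}$.
\end{proof}

\begin{Lemma}\label{closure}
The actions satisfying {\rm(W)} and {\rm(J)} form a $G_\delta$ subset of
$\cx$ whose intersection with each $\cx_\La$ is dense in $\cx_\La$.
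\end{Lemma}
\begin{proof}
Weak mixing is a $G_\delta$ property \cite{Ha}. Property~(J) holds if
and only if, for each $l\geq1$, every element of $J(R,R)$ is at
$d_w$-distance less than $1/l$ from a finite convex combination of the
operators $\rho(\gamma)$. Fix $l$ and suppose that this holds for
$\rho$. By compactness, finitely many combinations suffice, even with
some $\varepsilon<1/l$ in place of $1/l$. These combinations depend
continuously on $\rho$, so by~(\ref{usc}) the condition holds on a
neighbourhood of $\rho$. Thus (J) is a $G_\delta$ property.

By Lemma~\ref{conj}, it remains to find one free action of $\Z\times D$
satisfying (W) and~(J). The argument is a standard one for group
extensions. Let $C$ be Chacon's automorphism. It is weakly mixing, and
its ergodic self-joinings are the product measure and the graph joinings
of the powers $C^j$ \cite{Ju-Ra-Sw}. For a cocycle $\va$ with values in
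a finite group put $C_\va(x,\gamma)=(Cx,\va(x)\gamma)$.

Let $m=|D|$. An ergodic aperiodic automorphism has an ergodic extension
by any finite group \cite{Zi}, so there is a cocycle
$(\va_1,\ldots,\va_m):X\to D^m$ giving an ergodic extension of $C$. If
$z$ is an eigenvalue of $C_{\va_l}$, then the product of the $m$ right
translates of a corresponding eigenfunction is an eigenfunction of $C$
with eigenvalue $z^m$. Hence $z^m=1$. If $z$ is also an eigenvalue of
$C_{\va_{l'}}$ with $l'\neq l$, then the two eigenfunctions are
proportional on $X\times D^m$. So they depend only on $x$, and $z=1$.
There are only $m-1$ non-trivial $m$-th roots of unity. Therefore one of
the extensions, say $R=C_\va$, is weakly mixing. Together with the right
translations by $D$ it forms a free action $\rho$ of $\Z\times D$.

Let $\la$ be an ergodic self-joining of $R$, and let $\la_0$ be its
projection to a self-joining of $C$. The average $\ov\la$ of the
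$(D\times D)$-translates of $\la$ is the product of $\la_0$ and the
uniform measure on $D\times D$, and $\la\ll\ov\la$. If $\la_0$ is the
product joining, then so is $\ov\la$. In this case $\ov\la$ is ergodic
and $\la=\ov\la$. If $\la_0$ is the graph joining of $C^j$, then
$\ov\la$ is the average of the ergodic graph joinings of
$R^j\rho(\delta)$, $\delta\in D$, and $\la$ is one of them. So the
extreme points of $J(R,R)$ lie in $\rho(\Z\times D)\cup\{\Theta\}$.
Since $\Theta=\lim\frac1N\sum_{j<N}R^j$, property~(J) follows from the
Krein--Milman theorem.
\end{proof}

We now show how to gain one of the inequalities in~(P) without losing
those already obtained.

\begin{Lemma}\label{parity}
Let $\cu\subset\cx$ be open and $\rho\in\cu\cap\cx_\La$. Let $\Sigma$ be
a finite set of triples such that $N_t(\rho)<1/2$ for $t\in\Sigma$. Then
for all $i,k\geq1$ there exist an even number $r$, a subgroup $\La'$ and
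an action $\rho'\in\cu\cap\cx_{\La'}$ such that $N_t(\rho')<1/2$ for all
$t\in\Sigma\cup\{(i,k,r)\}$.
\end{Lemma}
\begin{proof}
Let $\La=\La_{n,q}$. Increasing $n$, we may assume that $n\geq i$. For
an even $r$ put $\La'=\La_{n,2rq}$, and let $G$ act on
$Y=\Z_{2r}\times X\times X$ by
\begin{align*}
\widetilde R(c,x,x')&=(c,Rx,Rx'),\\
\widetilde S_v(c,x,x')&=(c+v_i,S_vx,S_vx'),\\
\widetilde b(c,x,x')&=(r-1-c,bx,bx').
\end{align*}
The subgroup $\La'$ acts trivially. Let
$H=\{0,\ldots,r-1\}\subset\Z_{2r}$ and
\[\pi(c,x,x')=\left\{\begin{array}{ll}x&\text{if }c\in H,\\
x'&\text{if }c\notin H.\end{array}\right.\]
The map $\pi$ preserves the measure, and it intertwines $\widetilde R$
with $R$ and $\widetilde b$ with $b$. Distinguishing whether or not $c$
and $c+v_i$ lie in the same half of $\Z_{2r}$, we get
\[I_\pi^\ast\widetilde S_vI_\pi=\omega(v_i)S_v+(1-\omega(v_i))\Theta,
\quad\text{where }\ \omega(l)=\frac{|H\cap(H+l)|}{r}.\]
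Note that $\omega(0)=1$, $\omega(1)=1-1/r$ and $\omega(rl)=0$ for odd
$l$. By Lemma~\ref{approx}, there are actions
$\rho_j=(R_j,S^{(j)},b_j)\in\cx_{\La'}$ such that
\begin{equation}\label{limit}
R_j\to R,\qquad b_j\to b,\qquad
S^{(j)}_v\to\omega(v_i)S_v+(1-\omega(v_i))\Theta\quad(v\in E).
\end{equation}

The generators $e_l$ with $l>n$ act trivially in both $\rho$ and
$\rho_j$. Hence $\rho_j\in\cu$ as soon as
$R_j,b_j,S^{(j)}_{e_1},\ldots,S^{(j)}_{e_n}$ lie in certain open
neighbourhoods of $R,b,S_{e_1},\ldots,S_{e_n}$ in $\cm$, and these
neighbourhoods do not depend on $r$. The only generator whose limit
in~(\ref{limit}) differs from its value in $\rho$ is $e_i$, and this
limit is $(1-1/r)S_{e_i}+\Theta/r$. So we can fix $r$ so large that
$\rho_j\in\cu$ for all large $j$.

Since $E/\La'$ is finite, the convergence in~(\ref{limit}) is uniform in
$v$. Thus, for every triple $t=(i',k',r')$,
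\[\lim_{j\to\infty}N_t(\rho_j)=
\sup\{\omega(r'v_i)\re\langle S_{r'v}f_{k'},f_{k'}\rangle:\ v_{i'}\text{ odd}\}.\]
For $t\in\Sigma$ this is at most $\max(0,N_t(\rho))<1/2$, and for
$t=(i,k,r)$ it is $0$. Take $\rho'=\rho_j$ with $j$ large.
\end{proof}

\section{The Markov quasi-similarity class of a generic
automorphism}\label{generic}
We can now prove the main result.

\begin{Th}\label{main}
Let $\cg$ be a residual subset of $\Aut$. For a generic $T\in\Aut$ there
is a Cantor set $\{T_\alpha:\alpha\in\{0,1\}^{\N}\}\subset\cg$ which
contains $T$ and has the following properties:
\begin{itemize}
\item[(i)] all the $T_\alpha$ have a common weakly mixing two-point
extension;
\item[(ii)] if $\alpha\neq\beta$, then $T_\alpha$ and $T_\beta$ are
Markov quasi-affine via an indecomposable Markov operator;
\item[(iii)] if $\alpha\neq\beta$, then $T_\alpha$ and $T_\beta$ have no
common non-trivial factor.
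\end{itemize}
\end{Th}

We will use the Banach--Mazur game. Two players alternately choose
non-empty open sets
$\cv'_1\supset\cv_1\supset\cv'_2\supset\cv_2\supset\ldots$ in $\Aut$,
the second player choosing the sets $\cv_l$. A subset of $\Aut$ is
residual if and only if the second player has a strategy which forces
$\bigcap_l\cv_l$ to be contained in it \cite[Theorem~8.33]{Ke}.

\begin{proof}[Proof of Theorem~\ref{main}]
Choose dense open sets $\cg_m$ with $\bigcap_m\cg_m\subset\cg$.
By~(\ref{cont}) and the compactness of $\{0,1\}^{\N}$, the set
\[\{\rho\in\cx:\ T_\alpha(\rho)\in\cg_m\text{ for all }\alpha\}\]
is open. On $\cx_{\La_{n,q}}$ we have
$T_\alpha(\rho)=R/(S_{\alpha|n}b)$, so only finitely many conditions are
imposed there. By Lemma~\ref{category}, the above set meets each
$\cx_\La$ in a dense subset. Combining this with Lemma~\ref{closure}, we
obtain open sets $\co_l\subset\cx$, $l\geq1$, with two properties.
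First, $\co_l\cap\cx_\La$ is dense in $\cx_\La$ for all $l$ and $\La$.
Second, every $\rho\in\bigcap_l\co_l$ satisfies (W), (J) and
$T_\alpha(\rho)\in\cg$ for all $\alpha$.

Let $(i_l,k_l)_{l\geq1}$ be an enumeration of all pairs of positive
integers, and put $\pr(\rho)=R/b=T_{(0,0,\ldots)}(\rho)$. Together with
$\cv_l$, the second player will choose an open set $\cu_l\subset\cx$, a
subgroup $\La_l$ and an even number $r_l$ so that:
\begin{itemize}
\item[(a)] $\ov{\cu_l}\subset\cu_{l-1}\cap\co_l$, and $\cu_l$ has
diameter less than $1/l$;
\item[(b)] $N_t<1/2$ on $\cu_l\cap\cx_{\La_l}$ for each
$t\in\Sigma_l:=\{(i_j,k_j,r_j):1\leq j\leq l\}$;
\item[(c)] $\cv_l\subset\ov{\pr(\cu_l\cap\cx_{\La_l})}$.
\end{itemize}
We start with $\cu_0=\cx$, $\La_0=E$ and $\cv_0=\Aut$. Then (b) is
vacuous, and (c) holds because $R/\Id=R$.

Suppose that the first player has chosen $\cv'_l\subset\cv_{l-1}$.
By~(c), the open set $\cu=\cu_{l-1}\cap\pr^{-1}(\cv'_l)$ meets
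$\cx_{\La_{l-1}}$. By~(b) and Lemma~\ref{parity}, there are $r_l$,
$\La_l$ and $\rho_l\in\cu\cap\cx_{\La_l}$ such that $N_t(\rho_l)<1/2$
for all $t\in\Sigma_l$. These conditions on $\rho_l$ are open in
$\cx_{\La_l}$, so we may also assume that $\rho_l\in\co_l$. A
sufficiently small open ball $\cu_l\subset\cu$ centred at $\rho_l$
satisfies (a) and~(b). The set $\pr(\cu_l\cap\cx_{\La_l})$ is contained
in $\cv'_l$, and it is somewhere dense by Lemma~\ref{category}. Hence
the intersection of $\cv'_l$ with the interior of its closure is
non-empty. We take this intersection as $\cv_l$, and (c) holds.

Consider a run of the game played in this way, and let
$T\in\bigcap_l\cv_l$. By~(a) and the completeness of $\cx$, the sets
$\cu_l$ shrink to a point $\rho=\lim\rho_l$, which belongs to
$\bigcap_l\co_l$. By~(b) and lower semicontinuity, $N_t(\rho)\leq1/2$
for all $t\in\bigcup_l\Sigma_l$, so $\rho$ satisfies~(P). By~(c) and the
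continuity of $\pr$, we have $T=\pr(\rho)$. Thus the family
$T_\alpha=T_\alpha(\rho)$ contains $T$ and lies in $\cg$. It satisfies
(i)--(iii) by Proposition~\ref{crit}. The map $\alpha\mapsto T_\alpha$
is continuous by~(\ref{cont}) and injective by~(iii), so its image is a
Cantor set.
\end{proof}

Weakly mixing rank one automorphisms form a residual set, and they have
simple spectrum (see \cite{Ha}, \cite{Ka-St}, \cite{Gl}). Taking this
set as $\cg$ we obtain~(\ref{result}). In particular, both
questions~(\ref{qA}) and~(\ref{qB}) are answered by a single family.

\begin{Cor}\label{rankone}
There is a continuum of weakly mixing rank one automorphisms, any two of
which are Markov quasi-similar and have no common non-trivial
factor.\bez
\end{Cor}

\begin{Remark}
Weak mixing cannot be replaced by mixing in Corollary~\ref{rankone}. A
mixing rank one automorphism has minimal self-joinings (\cite{Ki1},
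\cite{Ry}), so it is determined by its Markov quasi-similarity class
\cite[Section~5]{Fr-Le}. Rank one is generic among mixing automorphisms
for the metric of \cite{Ti}, see \cite{Ba}. Hence the two usual notions
of genericity lead to opposite answers.
\end{Remark}

\section{The spectral equivalence class of a generic
automorphism}\label{spectral}
We turn to the last implication in~(\ref{chain}). Recall that $T$ and
$T'$ are {\em disjoint} if $J(T,T')=\{\Theta\}$; such automorphisms are
clearly not Markov quasi-similar. Every $T$ is spectrally equivalent to
$T^{-1}$, and a generic $T$ is disjoint from $T^{-1}$ by a theorem of
del Junco \cite{Ju}. This gives two Markov quasi-similarity classes in
the spectral equivalence class of a generic automorphism. We will obtain
a continuum of them.

\begin{Th}\label{spec}
Let $\cg$ be a residual subset of $\Aut$. For a generic $T\in\Aut$ there
is a Cantor set in $\cg$ which consists of pairwise disjoint
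automorphisms spectrally equivalent to $T$.
\end{Th}

The idea is to reverse time at one scale only. We use the classical
observation, familiar from the theory of Riesz products, that reversing
and conjugating a finite sequence does not change the modulus of its
Fourier transform. Let $\cc$ be the group of continuous maps $g$ from
the unit circle to itself with $g(1)=1$. For $g\in\cc$, the operator
$g(T)$ is unitary, commutes with $T$, and depends continuously on $T$ in
the strong topology.

\begin{Lemma}\label{reverse}
For a generic $T\in\Aut$ there are $h_n\in\Aut$ and $g_n\in\cc$ such
that $h_ng_n(T)\to\Id$ strongly, and $h_n\Phi_n\to\Theta$ in $\cm$ for
every sequence $\Phi_n\in J(T,T)$.
\end{Lemma}
\begin{proof}
Let $\ck_n$ be the set of $T$ for which there exist $h\in\Aut$ and
$g\in\cc$ such that
\[\|hg(T)f_k-f_k\|<1/n\quad\text{and}\quad
|\langle h\Phi f_k,f_{k'}\rangle|<1/n\]
for all $k,k'\leq n$ and $\Phi\in J(T,T)$. Each $T\in\bigcap_n\ck_n$ has
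the required property, and $\ck_n$ is open by~(\ref{usc}). We have to
show that $\ck_n$ meets every non-empty open set $\cv\subset\Aut$.

By the conjugacy lemma \cite{Ha}, $\cv$ contains a copy $Q$ of an
irrational rotation of the circle. Approximating the angle by fractions
with odd prime denominators $p$, we obtain automorphisms $Q_p\to Q$ and
partitions $\{P_c:c\in\Z_p\}$ with $Q_pP_c=P_{c+1}$, which correspond to
the partitions of the circle into $p$ equal arcs. Let $H_p$ be the space
of zero mean functions constant on each $P_c$. The projections onto
$H_p$ tend strongly to the identity of $L^2_0$. It is therefore enough
to find, for each $p$, automorphisms $T,h$ and a map $g\in\cc$ such that
\begin{equation}\label{three}
\|Tf-Q_pf\|\leq\frac1p,\qquad\|hg(T)f-f\|\leq\frac1p,\qquad
|\langle h\Phi f,f'\rangle|\leq\frac2{\sqrt p}
\end{equation}
for all unit vectors $f,f'\in H_p$ and all $\Phi\in J(T,T)$. Indeed, for
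large $p$ such a $T$ belongs to $\cv\cap\ck_n$.

Fix $p$, let $L$ be a large multiple of $p$, and put $M=pL$. Below,
$o(1)$ refers to $L\to\infty$. Define $\pi_\pm:\Z_M\to\Z_p$ by
\[\pi_+(x)=x+\lfloor x/L\rfloor^2,\qquad\pi_-(x)=-\pi_+(-x).\]
Both maps are well defined and take each value $L$ times. Identify $X$
with $\Z_M\times[0,1]$ in such a way that
$P_c=\pi_+^{-1}(c)\times[0,1]$. Let $T$ and $h$ act on the first
coordinate only: $T$ by $x\mapsto x+1$, and $h$ by a permutation with
$\pi_+\circ h=\pi_-$. The functions $\psi_\chi=\chi\circ\pi_+$, where
$\chi$ runs over the non-trivial characters of $\Z_p$, form an
orthonormal basis of $H_p$. Put
\[\psi^\ast_\chi=h^{-1}\psi_\chi=\chi\circ\pi_-,\quad\text{so that}\quad
\psi^\ast_\chi(x)=\ov{\psi_\chi(-x)}.\]

We have $\pi_+(x+1)=\pi_+(x)+1$ outside a set of measure $1/L$. Hence
\[Q_p\psi_\chi=\ov{\chi(1)}\psi_\chi\quad\text{and}\quad
\|T\psi_\chi-\ov{\chi(1)}\psi_\chi\|=o(1).\]
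This gives the first inequality in~(\ref{three}). Choose pairwise
disjoint open arcs $\Delta_\chi\ni\ov{\chi(1)}$ which do not contain $1$
and do not depend on $L$. The spectral measure of $\psi_\chi$ with
respect to $T$ has mass $1-o(1)$ on $\Delta_\chi$.

The characters $\xi$ of $\Z_M$ are eigenfunctions of $T$ with distinct
eigenvalues $z_\xi$, and
$\langle\psi^\ast_\chi,\xi\rangle=\ov{\langle\psi_\chi,\xi\rangle}$. In
particular, $\psi_\chi$ and $\psi^\ast_\chi$ have the same spectral
measure. Choose $g\in\cc$ such that
$g(z_\xi)\langle\psi_\chi,\xi\rangle=\langle\psi^\ast_\chi,\xi\rangle$
whenever $z_\xi\in\Delta_\chi$. Then
$\|g(T)\psi_\chi-\psi^\ast_\chi\|=o(1)$, which gives the second
inequality in~(\ref{three}).

Let $\Phi\in J(T,T)$. Its compression to $L^2(\Z_M)$ is a doubly
stochastic matrix commuting with the cyclic shift, that is, a convex
combination of shifts. So
$\langle h\Phi\psi_\chi,\psi_{\chi'}\rangle=
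\langle\Phi\psi_\chi,\psi^\ast_{\chi'}\rangle$ is a convex combination
of the numbers
\[\langle T^j\psi_\chi,\psi^\ast_{\chi'}\rangle=
\frac1M\sum_{x\in\Z_M}\psi_\chi(x-j)\psi_{\chi'}(-x).\]
If $\chi\neq\chi'$, these numbers are $o(1)$ uniformly in $j$, because
$\Delta_\chi\cap\Delta_{\chi'}=\emptyset$. If $\chi=\chi'$, write
$x-j=aL+y$ with $0\leq a<p$ and $0\leq y<L$, and put
$a_y=\lfloor(-j-y)/L\rfloor$. The summand equals
$\chi(-j+a^2+(a_y-a)^2)$. For each $y$ its average over $a$ is a
normalized quadratic Gauss sum, of modulus $p^{-1/2}$. Thus the
compression of $h\Phi$ to $H_p$ has norm at most $p^{-1/2}+o(1)$,
uniformly in $\Phi$. This completes the proof of~(\ref{three}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{spec}]
We may assume that $\cg$ is a dense $G_\delta$. A generic $T$ satisfies
the assertion of Lemma~\ref{reverse}, and also $hTh^{-1}\in\cg$ for all
$h$ in a fixed countable dense subset of $\Aut$. Take such a $T$. Let
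$\cy$ be the closure of $\{hg(T):h\in\Aut,\ g\in\cc\}$ in the unitary
group of $L^2$. It is a Polish space, and it has no isolated points
because it is invariant under left multiplication by $\Aut$. The
continuous map $\theta(U)=UTU^{-1}$ sends $hg(T)$ to $hTh^{-1}$. Hence
$\theta(\cy)\subset\Aut$, and $\theta^{-1}(\cg)$ is a dense $G_\delta$
in $\cy$. Every $\theta(U)$ is spectrally equivalent to $T$.

Let $\cd_l$ be the set of pairs $(U',U)\in\cy^2$ such that
$d_w(\Phi,\Theta)<1/l$ for all $\Phi\in J(\theta(U'),\theta(U))$. It is
open by~(\ref{usc}). To see that it is dense, take $U'=h'g'(T)$ and
$U=hg(T)$, and put $U_n=hh_ng_n(T)g(T)\in\cy$. Then $U_n\to U$ and
\[J(\theta(U'),\theta(U_n))=hh_nJ(T,T)(h')^{-1}.\]
By Lemma~\ref{reverse}, $(U',U_n)\in\cd_l$ for large $n$.

So the pairs $(U',U)$ for which $\theta(U')$ and $\theta(U)$ are
disjoint elements of $\cg$ form a residual subset of $\cy^2$. By the
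Kuratowski--Mycielski theorem \cite[Theorem~19.1]{Ke}, there is a Cantor
set in $\cy$ such that all pairs of its distinct elements lie in this
subset. Its image under $\theta$ is the required set.
\end{proof}

Take as $\cg$ the residual set of automorphisms provided by
Theorem~\ref{main}. We arrive at the following description of the
implications~(\ref{chain}).

\begin{Cor}
The spectral equivalence class of a generic automorphism contains
continuum many Markov quasi-similarity classes, each containing
continuum many weak isomorphism classes.\bez
\end{Cor}

\section{Final remarks and problems}\label{final}
Problem~3 of \cite{Fr-Le} asks whether Markov quasi-similarity implies
Markov quasi-affinity. As a test case, it asks whether certain known
weakly isomorphic, non-isomorphic automorphisms are Markov quasi-affine.
We do not know the answer to the general question. The test case can be
settled for all weakly isomorphic pairs at once.

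\begin{Prop}
Weakly isomorphic automorphisms are Markov quasi-affine.
\end{Prop}
\begin{proof}
Put $H_i=L^2(X_i,\mu_i)$. The two factor maps give isometries
$V\in J(T_1,T_2)$ and $W\in J(T_2,T_1)$. Let
\[K_1=\bigcap_{n\geq1}(WV)^nH_1,\qquad K_2=\bigcap_{n\geq1}(VW)^nH_2.\]
We have $VK_1\subset K_2$, $WK_2\subset K_1$, $WVK_1=K_1$ and
$VWK_2=K_2$. Hence $VK_1=K_2$ and $WK_2=K_1$. It follows that both $V$
and $W^\ast$ map $K_1$ unitarily onto $K_2$, and map $K_1^\perp$ into
$K_2^\perp$. The projection $P$ onto $K_1$ is the strong limit of
$(WV)^n((WV)^\ast)^n$, so $P\in J(T_1,T_1)$. Set
\[\Phi=\tfrac13(V+VP+W^\ast)\in J(T_1,T_2).\]
On $K_1$ we have $3\Phi=2V+W^\ast$, which is an invertible operator onto
$K_2$. On $K_1^\perp$ we have $3\Phi=V+W^\ast$. If $f\in K_1^\perp$ and
$Vf=-W^\ast f$, then $\|W^\ast f\|=\|f\|$, so $f=WW^\ast f=-WVf$. Thus
$f\in K_1$, that is, $f=0$. By symmetry, $V^\ast+W$ is injective on
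$K_2^\perp$. So $\Phi$ and $\Phi^\ast$ are both injective.
\end{proof}

The systems in Theorem~\ref{main} have no common factors, but they do
have a common finite extension.

\begin{Prob}
Is a generic automorphism Markov quasi-similar to an automorphism with
which it has no common finite extension? With which it has no common
distal extension?
\end{Prob}

\begin{Prob}
Theorem~\ref{main} counts the isomorphism classes in the Markov
quasi-similarity class of a generic automorphism, but it does not
classify them. Is the isomorphism relation restricted to this class
smooth in the sense of Borel equivalence relations?
\end{Prob}

\end{document}
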